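\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cycl}{Cycl}

\begin{document}

\title[An elementary bound for sliding cycles]
{An elementary proof of the cyclicity bound for sliding cycles of regularized piecewise linear two-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huzak, Kristiansen, Perez and da Silva proved that a compact family of sliding cycles through a generic piecewise linear two-fold produces at most two limit cycles under Sotomayor--Teixeira regularization, unless its slow divergence integral vanishes identically. We give a short, self-contained proof. The zeros of the integral are counted by differentiating it twice, with no appeal to theorems on crossing limit cycles. The passage from zeros to limit cycles rests on an estimate for a scalar linear equation and needs no blow-up. We also correct a constant in the condition for the integral to vanish identically.
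\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

Hilbert's 16th problem asks for a bound on the number of limit cycles of a planar polynomial vector field in terms of its degree. Its analogue for discontinuous systems is already interesting in degree one. For piecewise linear (PWL) vector fields with a straight switching line, Carmona, Fern\'andez-S\'anchez and Novaes bounded the number of crossing limit cycles by eight \cite{CFSN8}, and by one when there is no sliding \cite{CFSN1}. The recent preprint \cite{XY} lowers the general bound to three.

One may also smooth the discontinuity, following Sotomayor and Teixeira \cite{ST}, and count the limit cycles of the resulting system. Some of these come from sliding cycles through a two-fold, and they are governed by a slow divergence integral. With this tool, Huzak and Kristiansen obtained arbitrarily many limit cycles from a piecewise quadratic system \cite{HK23}. For the invisible side of a PWL two-fold of type $VI_3$, they showed that the integral either vanishes identically or has at most one zero, treating each type of spectrum separately \cite{HK24}.

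Huzak, Kristiansen, Perez and da Silva \cite{HKPS} extended this to both sides of the two-folds $VV_1$ and $VI_3$. Their main result is that compact families of sliding cycles have cyclicity at most two whenever the integral is not identically zero. To count zeros, they build an auxiliary PWL system and apply the uniqueness theorem of \cite{CFSN1} and the classification of period annuli in \cite{CFSNa}. To pass from zeros to limit cycles, they perform two cylindrical blow-ups and apply the turning point theory of \cite{DD05} and the analysis of the difference map in \cite{HK23}.

We prove the same result without any of these tools. There are two observations.

First, the derivative of the integral is a nonvanishing multiple of an explicit function $Q$. At every zero of $Q$, the derivative $Q'$ has the sign of $DT$, where $D$ and $T$ are the determinant and trace of the linear field that carries the cycle. This settles the number of zeros (Theorem~\ref{thm-B}). The function $Q$ is taken from \cite{HK24}. A similar factorization and a second derivative test appear in \cite{CFSN1}, and the identities for the half-map that we reprove are known from \cite{CFS,CFSN1}.

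Second, the sliding orbits solve a scalar equation that is regular at the two-fold. If an orbit entering at $x=\xi$ is parametrized by $x/\xi$, then one Gronwall estimate controls the orbit and all of its derivatives in $\xi$. This gives the cyclicity criterion (Theorem~\ref{thm-A}). The study of canards through scalar equations goes back to \cite{BCDD}. Applying Rolle's theorem to a difference map is the standard last step in canard theory \cite{DMDR,HK23}.

Label the five main theorems of \cite{HKPS} by A--E, in order of appearance. We prove B, C and D, together with the upper bounds in A. One constant in B has to be corrected (Remark~\ref{rem-constant}). The existence and stability statements in A, and the corner singularities treated in E, play no part in the bound two and are not revisited.

Section~\ref{sec-background} fixes the notation and Section~\ref{sec-main} states the results. Section~\ref{sec-pwl} concerns the half-map of a linear field. Theorem~\ref{thm-B} is proved in Section~\ref{sec-zeros} and Theorem~\ref{thm-A} in Appendix~\ref{sec-criterion}.

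\section{Background on piecewise smooth vector fields and regularizations}\label{sec-background}

\subsection{Two-folds and the sliding vector field}
Let $Z^\pm_\lambda=(X^\pm_\lambda,Y^\pm_\lambda)$ be planar vector fields, $C^\infty$ in $(x,y,\lambda)$, acting on the half-planes $\pm y>0$. We write their convex combinations as
\[
(X,Y)(x,y,p,\lambda)=pZ^+_\lambda(x,y)+(1-p)Z^-_\lambda(x,y).
\]
Throughout, the origin is a two-fold of type $VV_1$ or $VI_3$ for $\lambda=0$, in the terminology of \cite{KRG}. This means that, at the origin,
\[
Y_0^\pm=0,\qquad \partial_xY_0^+>0>\partial_xY_0^-,\qquad X_0^+>0,\qquad
X_0^-\partial_xY_0^+-X_0^+\partial_xY_0^->0,
\]
with $X_0^->0$ for $VV_1$ and $X_0^-<0$ for $VI_3$. The fold of $Z_0^\pm$ is \emph{visible} if $X_0^\pm(0,0)>0$, and \emph{invisible} otherwise. The functions
\[
\kappa(x)=\frac{(Y_0^+-Y_0^-)(x,0)}{x},\qquad
p_0(x)=\frac{-Y_0^-(x,0)}{x\kappa(x)},\qquad
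X^{sl}(x)=X(x,0,p_0(x),0)
\]
are smooth near $0$, and
\begin{equation}\label{eq-Y}
Y(x,0,p,0)=x\kappa(x)\bigl(p-p_0(x)\bigr).
\end{equation}
Thus $X^{sl}$ is Filippov's sliding vector field. Let $U$ be the largest open interval around $0$ on which $\kappa>0$, $0<p_0<1$ and $X^{sl}>0$.

\subsection{Poincar\'e half-maps and sliding cycles}
For $x>0$, let $(\Pi^\pm(x),0)$ be the first return to $\{y=0\}$ of the forward orbit of $Z_0^\pm$ through $(x,0)$, when there is one. Let $J^\pm$ be the set of $x>0$ for which $\Pi^\pm(x)<0$ and $[\Pi^\pm(x),x]\subset U$. By transversality, $J^\pm$ is open, and on it $\Pi^\pm$ is smooth with negative derivative. For $x\in J^\pm$, the \emph{sliding cycle} $\Gamma_x^\pm$ consists of this arc of orbit and the segment $[\Pi^\pm(x),x]\times\{0\}$.

\subsection{Regularizations}
Fix a $C^\infty$ function $\phi:\mathbb R\to(0,1)$ with $\phi'>0$, $\phi(-\infty)=0$ and $\phi(+\infty)=1$, such that the functions $\phi(\pm1/s)$, $s>0$, extend smoothly to $s=0$. In particular, every derivative of $\phi$ is bounded. The \emph{regularized vector field} is
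\[
Z^\phi_\mu(x,y)=(X,Y)\bigl(x,y,\phi(y/\eps^2),\eps\widetilde\lambda\bigr),\qquad \mu=(\eps,\widetilde\lambda),\quad \eps>0.
\]
As $|\mu|=\eps+|\widetilde\lambda|\to0$, it converges to $Z_0^\pm$ with all derivatives on compact subsets of $\{\pm y>0\}$.

\section{Statement of the Main Results}\label{sec-main}

Put $v_0=\phi^{-1}\circ p_0$. The \emph{slow divergence integral} of \cite{HK23,HKPS} is
\begin{equation}\label{eq-sdi}
I^\pm(x)=\int_{\Pi^\pm(x)}^x\frac{u\,\kappa(u)\,\phi'(v_0(u))}{X^{sl}(u)}\,du,\qquad x\in J^\pm.
\end{equation}
From now on we fix one of the two signs and omit it from $\Pi$, $J$, $\Gamma$ and $I$.

\begin{definition}
Let $K\subset J$ be a compact interval, possibly a point. We write $\Cycl\bigl(\bigcup_{x\in K}\Gamma_x\bigr)\le N$ if there is $\delta_0>0$ such that, for all small $\mu$, at most $N$ limit cycles of $Z^\phi_\mu$ are within Hausdorff distance $\delta_0$ of some $\Gamma_x$ with $x\in K$.
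\end{definition}

The first result does not require the fields to be linear, or the unfolding in $\lambda$ to be generic.

\begin{mtheorem}\label{thm-A}
If $I$ has at most $l\ge0$ zeros in $K$, counting multiplicity, then $\Cycl\bigl(\bigcup_{x\in K}\Gamma_x\bigr)\le l+1$.
\end{mtheorem}

Now let the fields be affine, so that
\begin{equation}\label{eq-pwl}
Z_0^\pm(x,y)=\bigl(b^\pm+a^\pm_{1,1}x+a^\pm_{1,2}y,\ a^\pm_{2,1}x+a^\pm_{2,2}y\bigr).
\end{equation}
Then $\kappa=a^+_{2,1}-a^-_{2,1}$ and $p_0$ are constant, and $X^{sl}=L/\kappa$, where
\[
L(u)=\Delta+Cu,\qquad \Delta=a^+_{2,1}b^--a^-_{2,1}b^+>0,\qquad C=a^+_{2,1}a^-_{1,1}-a^-_{2,1}a^+_{1,1}.
\]
Let $b=b^\pm$, and let $T$ and $D$ be the trace and determinant of the linear part of $Z_0^\pm$, on the chosen side. If the fold on that side is visible, we assume $4D>T^2$, as is needed for orbits to return. The set $J$ is the interior of the maximal domain considered in \cite{HKPS}.

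\begin{mtheorem}\label{thm-B}
For the PWL system \eqref{eq-pwl}, the following statements hold.
\begin{enumerate}
\item The integral $I$ vanishes identically on $J$ if
\begin{equation}\label{eq-degenerate}
DC=0\quad\text{and}\quad T\Delta=bC.
\end{equation}
\item If \eqref{eq-degenerate} fails, then $I$ has at most one zero in $J$, counting multiplicity.
\item If the fold is visible, then $I$ has exactly one zero in $J$, counting multiplicity, if and only if $CT<0$.
\end{enumerate}
\end{mtheorem}

Theorem~\ref{thm-B} allows us to take $l=1$ in Theorem~\ref{thm-A}, which gives the main result.

\begin{mtheorem}\label{thm-C}
For the PWL system \eqref{eq-pwl}, if $I$ is not identically zero, then every compact interval $K\subset J$ satisfies
\[
\Cycl\Bigl(\bigcup_{x\in K}\Gamma_x\Bigr)\le2.
\]
\end{mtheorem}

\begin{remark}\label{rem-constant}\upshape
In \cite{HKPS}, condition \eqref{eq-degenerate} appears as $\xi_0=\xi_\infty=0$, where
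\[
\xi_0=\frac{|a_{2,1}^\pm|\,bC-T\Delta}{\sqrt\Delta},\qquad \xi_\infty=\pm\frac{DC^2}{\Delta}.
\]
The two conditions agree unless $D=0$, $C\ne0$ and $|a^\pm_{2,1}|\ne1$. In that case the factor $|a^\pm_{2,1}|$ must be deleted. For example, take the lower side of
\[
Z_0^+=(1+x/2-y,\ x),\qquad Z_0^-=(-1,\ -2x-y).
\]
Here $\Delta=C=1$, $b=T=-1$ and $D=0$, so $\xi_0=-1$. But $(2+2x+y)e^{-x}$ is a first integral of $Z_0^-$. Hence $u-\log(1+u)$, a primitive of $u/L(u)$, takes equal values at $x$ and $\Pi(x)$, and $I\equiv0$. The condition in \cite{HK24}, where $a^-_{2,1}=-1$, agrees with \eqref{eq-degenerate}. The cyclicity bound of \cite{HKPS} is unaffected.
\end{remark}

The reflection $y\mapsto-y$, with $\phi(v)$ replaced by $1-\phi(-v)$, exchanges the two sides and preserves $\kappa$, $X^{sl}$ and the integrand of \eqref{eq-sdi}. It therefore suffices to treat the upper side, provided that we allow its fold to be either visible or invisible.

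\section{Piecewise linear vector fields}\label{sec-pwl}

Write $Z=Z_0^+$ and $a=a^+_{2,1}>0$, and let $A$ be the linear part of $Z$.

\subsection{The domain of the half-map}
We use the usual description of the domain, which is also part of the setting of \cite{HKPS}; see \cite{CFS} or \cite[Section 2]{CFSN1}. The map $\Pi$ is defined and negative on an open interval, and it extends continuously to the left endpoint $x_0\ge0$. There are two possibilities.
\begin{itemize}
\item[(i)] The fold is invisible or $T=0$. Then $x_0=\Pi(x_0)=0$.
\item[(ii)] The fold is visible and $T\neq0$, so that the orbits spiral around a focus in $\{y>0\}$. Then the domain is $(x_0,\infty)$ and $\Pi(x)\to-\infty$ as $x\to\infty$. Moreover, $x_0=0>\Pi(x_0)$ if $T>0$, and $x_0>0=\Pi(x_0)$ if $T<0$.
\end{itemize}
The segments $[\Pi(x),x]$ grow with $x$, and $U=\{L>0\}$. Hence $J$ is either empty or an interval with left endpoint $x_0$.

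\subsection{Two identities}
Set $W(u)=b^2+bTu+Du^2$.

\begin{lemma}\label{lem-halfmap}
For $x\in J$ and $\Pi=\Pi(x)$, we have $W(x)\ne0$ and
\begin{equation}\label{eq-halfmap}
\Pi\,\Pi'=x\,\frac{W(\Pi)}{W(x)},\qquad \sgn(x+\Pi)=-\sgn T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the flight time and $e_1=(1,0)$. At the point $(u,0)$,
\[
\det(Z,AZ)=aW(u),\qquad \det(e_1,Z)=au.
\]
If $W(x)=0$, then $Z(x,0)$ is an eigenvector of $A$, so the orbit moves along a straight line and never returns. Thus $W(x)\ne0$.

The linearized flow $e^{\tau A}$ has determinant $e^{T\tau}$. It carries the vectors $Z$ and $AZ$ at $(x,0)$ to the same vectors at $(\Pi,0)$, and it carries $e_1$ to $\Pi'e_1$ plus a multiple of $Z(\Pi,0)$. Hence $W(\Pi)=e^{T\tau}W(x)$ and $\Pi\,\Pi'=e^{T\tau}x$, which gives the first identity.

Along the orbit, $\ddot y=T\dot y-Dy+ab$. Multiply by $\dot y$ and integrate. Since $y=0$ at both ends,
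\[
\frac{a^2}{2}(\Pi^2-x^2)=T\int_0^\tau\dot y^2\,dt.
\]
As $x-\Pi>0$, the second identity follows.
\end{proof}

\section{Number of zeros of the slow divergence integral}\label{sec-zeros}

After division by a positive constant, we may assume that
\[
I(x)=\int_{\Pi(x)}^x\frac{u\,du}{L(u)}.
\]
If $J\neq\emptyset$, this formula extends $I$ continuously to $x_0$.

\subsection{Proof of Theorem \ref{thm-B}(1) and (2)}
Define
\[
Q(x)=b(T\Delta-bC)+D\bigl(\Delta(x+\Pi)+Cx\Pi\bigr),
\]
so that $W(x)L(\Pi)-W(\Pi)L(x)=(x-\Pi)Q(x)$. By \eqref{eq-halfmap},
\begin{equation}\label{eq-Iprime}
I'(x)=\frac{x}{L(x)}-\frac{\Pi\,\Pi'}{L(\Pi)}=\frac{x(x-\Pi)}{W(x)L(x)L(\Pi)}\,Q(x).
\end{equation}
Thus $I'$ and $Q$ have the same zeros. At such a zero, the middle expression gives $\Pi'L(x)=xL(\Pi)/\Pi$, and so
\[
Q'(x)=D\bigl(L(\Pi)+\Pi'L(x)\bigr)=D\,L(\Pi)\,\frac{x+\Pi}{\Pi}.
\]
Using \eqref{eq-halfmap} again, we obtain
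\begin{equation}\label{eq-key}
Q(x)=0\quad\Longrightarrow\quad\sgn Q'(x)=\sgn(DT).
\end{equation}

If $DT\ne0$, then \eqref{eq-degenerate} fails, and by \eqref{eq-key} the function $Q$ has at most one zero. If $D=0$, then $Q$ is the constant $b(T\Delta-bC)$. If $T=0$, then $\Pi=-x$ and $Q=-CW(x)$. In all cases, $Q\equiv0$ when \eqref{eq-degenerate} holds, and otherwise $Q$ has at most one zero.

In case (i) we have $I(x_0)=0$. If \eqref{eq-degenerate} holds, it follows that $I\equiv0$. If not, two zeros of $I$ in $J$, or a multiple zero, would give two distinct zeros of $Q$ by Rolle's theorem, which is impossible.

In case (ii) we have $D>0$, $W>0$ and $T\,I(x_0)<0$, and \eqref{eq-degenerate} fails. By \eqref{eq-Iprime}, $TI'$ has the sign of $TQ$. By \eqref{eq-key}, once $TQ$ is positive it stays positive. The function $TI$ must increase somewhere before it reaches a zero, so its derivative is positive at that zero and at all later points. The zero is therefore simple and unique. \qed

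\subsection{Proof of Theorem \ref{thm-B}(3)}
Suppose that $I$ has exactly one zero $x$. Since $\Delta u/L=u-Cu^2/L$,
\[
0=\Delta\,I(x)=\frac{x^2-\Pi^2}{2}-C\int_\Pi^x\frac{u^2\,du}{L(u)}.
\]
Hence $\sgn C=\sgn(x+\Pi)=-\sgn T$. By (1), $C$ and $T$ are not both zero, so $CT<0$.

Conversely, let $CT<0$. We are in case (ii), and the zero $x^*=-\Delta/C$ of $L$ has the sign of $T$. It lies outside $[\Pi(x_0),x_0]$, so $J\ne\emptyset$ and $T\,I(x_0)<0$. As $x$ tends to the right end of $J$, one endpoint of $[\Pi(x),x]$ tends to $x^*$ and the other stays bounded. The pole of $u/L(u)$ at $x^*$ then gives $T\,I(x)\to+\infty$. So $I$ has a zero, and by (2) it is simple and unique. \qed

\appendix

\section{Proof of Theorem \ref{thm-A}}\label{sec-criterion}

Here $Z_\lambda^\pm$ are smooth but need not be affine. The parameter $\mu$ is always small, all bounds are uniform in $\mu$, and all limits are taken as $\mu\to0$. A family of functions on a compact interval \emph{converges smoothly} if it converges uniformly with all derivatives. By the Arzel\`a--Ascoli theorem, it is enough that the family converges uniformly and that each derivative is bounded.

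Enlarge $K$ to a compact interval $K_1\subset J$ that contains $K$ in its interior and contains no further zeros of $I$. Choose a compact interval $S\subset U$ and $r>0$ such that $K_1\cup\Pi(K_1)$ lies in the interior of $S_r=\{x\in S:|x|\ge r\}$.

\subsection{A scalar equation}
Put $w=y/\eps^2-v_0(x)$. Since $X^{sl}>0$ on $S$, there is $\eta>0$ such that the first component of $Z^\phi_\mu$ is bounded below by a positive constant in the strip
\[
R=\{x\in S,\ |w|\le2\eta\}.
\]
In $R$ the orbits run from left to right, and they are the graphs of the solutions of
\begin{equation}\label{eq-scalar}
\eps^2\frac{dw}{dx}=f(x,w):=\frac YX\bigl(x,\eps^2(v_0+w),\phi(v_0+w),\eps\widetilde\lambda\bigr)-\eps^2v_0'(x).
\end{equation}
The function $f$ is smooth in $(x,w,\eps^2,\eps\widetilde\lambda)$. By \eqref{eq-Y}, therefore,
\begin{equation}\label{eq-fg}
f=x\,g(x,w)+O(\eps|\mu|),\qquad
g(x,w)=\frac{\kappa(x)\bigl(\phi(v_0+w)-p_0(x)\bigr)}{X(x,0,\phi(v_0+w),0)},
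\end{equation}
and every $(x,w)$-derivative of the remainder is also $O(\eps|\mu|)$. We have $g(x,0)=0$ and $g_w(x,0)=\kappa\,\phi'(v_0)/X^{sl}>0$. Shrink $\eta$ so that $g_w>0$ on $R$. By \eqref{eq-sdi},
\begin{equation}\label{eq-E}
I(s)=E(\Pi(s))-E(s),\qquad\text{where}\quad E(\xi)=\int_\xi^0u\,g_w(u,0)\,du.
\end{equation}

\subsection{Passage through the two-fold}
We need one linear estimate.

\begin{lemma}\label{lem-linear}
Let $\eps^2z'=\alpha(\theta)z+\rho(\theta)$ on $[\theta_0,1]\subset[0,1]$, where $\alpha\ge2c\theta-c\eps$ and $|\rho|\le N(\theta+\eps)$ for some $c>0$. Then
\[
|z(\theta)|\le e^{2c}\Bigl(|z(1)|\,e^{-c(1-\theta^2)/(2\eps^2)}+N/c\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)=c\eps^{-2}(\theta^2/2+\eps\theta)$. Then $\alpha-\eps^2\Lambda'\ge c(\theta-2\eps)$, whose integral over any subinterval of $[0,1]$ is at least $-2c\eps^2$. So
\[
\exp\Bigl(-\eps^{-2}\int_\theta^t\alpha\Bigr)\le e^{2c}e^{\Lambda(\theta)-\Lambda(t)}\qquad(\theta\le t).
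\]
Also $\eps^{-2}|\rho|\le(N/c)\Lambda'$. Insert both bounds in the variation of constants formula, and use $\int_\theta^1\Lambda'(t)e^{\Lambda(\theta)-\Lambda(t)}dt\le1$.
\end{proof}

\begin{lemma}\label{lem-inner}
For $\xi\in S_r$, the solution of \eqref{eq-scalar} with $w(\xi)=\eta$ stays in $R$ for $x$ between $\xi$ and $0$. Its value $P_\mu(\xi)$ at $x=0$ satisfies $\xi P_\mu'(\xi)<0$, and $\eps^2\log|P_\mu'|$ converges smoothly to $E$ on $S_r$.
\end{lemma}

\begin{proof}
Put $x=\theta\xi$ with $0\le\theta\le1$. For either sign of $\xi$, the problem becomes
\begin{equation}\label{eq-theta}
\eps^2w_\theta=F(\theta,\xi,w):=\xi f(\theta\xi,w),\qquad w|_{\theta=1}=\eta.
\end{equation}
By \eqref{eq-fg}, $F=\theta\xi^2g(\theta\xi,w)+O(\eps|\mu|)$. Hence there is a constant $c\in(0,1/4]$ such that, for $|w|\le2\eta$ and all $i,j\ge0$,
\[
F(\theta,\xi,0)=O(\eps|\mu|),\qquad F_w\ge2c\theta-c\eps,\qquad
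\partial_\xi^i\partial_w^jF=O(\theta+\eps).
\]

Apply Lemma~\ref{lem-linear} to $z=w$, with $\alpha=\int_0^1F_w(\theta,\xi,\sigma w)\,d\sigma$ and $\rho=F(\theta,\xi,0)$. As long as the solution remains in $R$,
\begin{equation}\label{eq-w}
|w|\le e^{1/2}\eta\,e^{-c(1-\theta^2)/(2\eps^2)}+O(|\mu|)<2\eta.
\end{equation}
So it remains there down to $\theta=0$.

Next apply Lemma~\ref{lem-linear} to $z=\partial_\xi^kw$ for $k=1,2,\dots$ in turn. Differentiating \eqref{eq-theta} gives $z(1)=0$ and $\alpha=F_w$. Each term of $\rho$ is a derivative $\partial_\xi^i\partial_w^jF$ multiplied by $\xi$-derivatives of $w$ of order less than $k$. By induction $\rho=O(\theta+\eps)$, and so $\partial_\xi^kw$ is bounded.

It follows that
\[
E_\mu(\xi):=\int_\xi^0f_w\,dx=-\int_0^1F_w\bigl(\theta,\xi,w(\theta,\xi)\bigr)\,d\theta
\]
has bounded derivatives of every order. By \eqref{eq-w}, $\int_0^1|w|\,d\theta\to0$ uniformly in $\xi$, so $E_\mu\to E$ uniformly, and hence smoothly. Finally, the variational equation of \eqref{eq-scalar} gives
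\[
P_\mu'(\xi)=-\eps^{-2}f(\xi,\eta)\,e^{E_\mu(\xi)/\eps^2}.
\]
Here $f(\xi,\eta)$ converges smoothly to $\xi g(\xi,\eta)$, and $g(\xi,\eta)>0$. Both claims about $P_\mu'$ follow.
\end{proof}

\subsection{Passage along the arc}

\begin{lemma}\label{lem-outer}
For $s\in K_1$, the forward orbit of $Z^\phi_\mu$ through $(x,w)=(s,\eta)$ passes through a point $(\Pi_\mu(s),\eta)$, where $\Pi_\mu$ converges smoothly to $\Pi$ on $K_1$.
\end{lemma}

\begin{proof}
Put $\zeta=y-\eps^2v_0(x)=\eps^2w$, and consider the layer $\{x\in S_r,\ \eps^2\eta\le\zeta\le h\}$. There $p=\phi(v_0(x)+\zeta/\eps^2)$ exceeds $p_0(x)$ by at least a positive constant, and by \eqref{eq-Y}
\[
\dot\zeta=x\kappa(x)\bigl(p-p_0(x)\bigr)+O(h+|\mu|).
\]
For small $h>0$, then, $\dot\zeta$ has the sign of $x$ and is bounded away from zero. The orbits in the layer solve
\begin{equation}\label{eq-layer}
\frac{dx}{d\zeta}=H\bigl(x,\zeta,\phi(v_0(x)+\zeta/\eps^2),\mu\bigr),
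\end{equation}
with $H$ smooth. Along them $x$ changes by $O(h)$. We fix $h$ so small that those near $K_1\cup\Pi(K_1)$ stay over $S_r$.

The right-hand side of \eqref{eq-layer} and all its $x$-derivatives are bounded. For each $\zeta>0$ it converges to $(X_0^+/Y_0^+)(x,\zeta)$, uniformly in $x$. By Gronwall's inequality and dominated convergence, the transition maps between $\zeta=\eps^2\eta$ and $\zeta=h$, in either direction, converge uniformly to those of $Z_0^+$ between $y=0$ and $y=h$. Their derivatives are bounded by the variational equations, so they converge smoothly.

Between the ascent through the layer and the descent through it, the arcs lie in a compact subset of $\{y>0\}$, where $Z^\phi_\mu\to Z_0^+$ with all derivatives. Composing the three transition maps proves the lemma.
\end{proof}

\subsection{The difference map}
For $s\in K_1$ put
\[
d_\mu(s)=P_\mu(\Pi_\mu(s))-P_\mu(s).
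\]
Let $\mathcal O$ be a periodic orbit within Hausdorff distance $\delta_0$ of $\Gamma_x$, with $x\in K$. It passes near the point where the arc of $\Gamma_x$ first reaches $y=h/2$. Following $\mathcal O$ backward by \eqref{eq-layer}, we reach $w=\eta$ at an abscissa $s$ close to $x$. Thus $s\in K_1$ if $\delta_0$ and $\mu$ are small, uniformly in $x\in K$.

By Lemmas~\ref{lem-inner} and~\ref{lem-outer}, $\mathcal O$ meets the segment $\{x=0,\ |w|\le2\eta\}$ at $w=P_\mu(s)$ in backward time and at $w=P_\mu(\Pi_\mu(s))$ in forward time. This segment is transverse to the flow, so a periodic orbit meets it at most once, by the Jordan curve theorem. Hence $d_\mu(s)=0$. Distinct periodic orbits give distinct zeros.

It remains to count the zeros of $d_\mu$. Both $(P_\mu\circ\Pi_\mu)'$ and $P_\mu'$ are negative on $K_1$, so
\[
d_\mu'=P_\mu'\,\bigl(e^{I_\mu/\eps^2}-1\bigr),\qquad
I_\mu=\eps^2\log|P_\mu'\circ\Pi_\mu|-\eps^2\log|P_\mu'|+\eps^2\log|\Pi_\mu'|.
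\]
By the same two lemmas and \eqref{eq-E}, $I_\mu$ converges smoothly to $E\circ\Pi-E=I$. Near a zero of $I$ of multiplicity $m$, the $m$th derivative of $I_\mu$ does not vanish, so $I_\mu$ has at most $m$ zeros there. Away from the zeros of $I$ it has none. Thus $d_\mu'$ has at most $l$ zeros in $K_1$, and by Rolle's theorem $d_\mu$ has at most $l+1$. \qed

\end{document}
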